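# The Bhatt–Lurie square of a formal group law from the Chinese remainder theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devalapurkar and Misterka attach to a formal group law $F$ a divided power hull of $\mathbf G_m$ and show that it fits into a Cartesian square generalizing one of Bhatt and Lurie. We give a short proof. The $F$-divided powers are the basis dual to a sequence of Newton polynomials, and the square then follows from the Chinese remainder theorem. The theorem of Bhatt and Lurie is not used; it follows as a special case. We also prove the remaining, elementary parts of Devalapurkar and Misterka's Theorems A and B.

## 1. Statement and background

The introduction of [DM] collects its results in Theorems A and B. The substantial one is the Cartesian square, Theorem B(4), stated in full as Theorem 4.5.10. We prove it in §2 and treat the other parts in §3.

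### 1.1. The objects

Let $R$ be a torsion-free commutative ring and $F$ a formal group law over $R$. We use the standard fact that $F$ has a logarithm $\ell(x)=x+\cdots$ over $R_{\mathbf Q}=R\otimes\mathbf Q$, with $\ell(F(x,x'))=\ell(x)+\ell(x')$. Put
$$A=R[[t]],\qquad K=R_{\mathbf Q}[[t]],\qquad \langle m\rangle=[m]_F(t)/t,\qquad n!_F=\langle1\rangle\cdots\langle n\rangle .$$
Since $\langle m\rangle\equiv m \pmod t$, each $\langle m\rangle$ with $m\ne0$ is a unit of $K$.

In §§1–2 we fix a prime $p$ and assume that $R$ is $p$-adically complete. This is the setting of [DM, §4.5], where $R$ is $p$-completely flat over $\mathbf Z_p$ and $R[[t]]$ is $p$-completed. Hats on algebras denote $(p,t)$-adic completion, and formal schemes are over $\operatorname{Spf}A$ with the $(p,t)$-adic topology.

**The divided power hull.** The $F$-derivative is the linear operator $\nabla y^m=\langle m\rangle y^{m-1}$. Define $\gamma_n\in K[y]$ by
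$$\gamma_0=1,\qquad \nabla\gamma_n=\gamma_{n-1},\qquad \gamma_n(1)=0\quad(n\geq1).$$
These are the polynomials written $(y-1)^n_s/n!_F$ in [DM]. By the recursion, $\gamma_n$ has degree $n$, leading coefficient $1/n!_F$, and coefficients in $A[1/n!_F]$. In particular, the $\gamma_n$ are a $K$-basis of $K[y]$. Set
$$D=A[y^{\pm1},\gamma_1,\gamma_2,\dots]\subset K[[y-1]],\qquad \mathbf G_m^{\sharp,F}=\operatorname{Spf}\widehat D .$$
The unit $y$ defines a map $\mathrm{can}:\mathbf G_m^{\sharp,F}\to\mathbf G_m$.

**The Cartier dual.** Let $\widehat{\mathbf G}_t$ be the formal group with law
$$x\oplus x'=t^{-1}F(tx,tx').$$
Its Cartier dual is $\widehat{\mathbf G}_t^\vee=\operatorname{Spf}\widehat B$, where $B$ is the convolution algebra of $A$-linear forms on $A[[x]]$ that kill some ideal $(x^n)$. It has the basis $\beta_n=$ "coefficient of $x^n$", and the universal character is $\sum\beta_nx^n$. Evaluating characters at the point $\langle p\rangle\in(p,t)$ gives a homomorphism $\langle p\rangle^*:\widehat{\mathbf G}_t^\vee\to\mathbf G_m$. It corresponds to the unit
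$$u=\sum_n\langle p\rangle^n\beta_n\in\widehat B .$$

**The $F$-logarithm.** Define $b_n\in K[z]$ and $\operatorname{Flog}y\in K[[y-1]]$ by
$$\exp\bigl(z\,\ell(tx)/t\bigr)=\sum_n b_n(z)x^n,\qquad \operatorname{Flog}y=\frac{t}{\ell(t)}\log y .$$
Rationally, $\beta_n=b_n(z)$ in the coordinate $z=\beta_1$. So "the map $y\mapsto\operatorname{Flog}y$" to $\widehat{\mathbf G}_t^\vee$ means $\beta_n\mapsto b_n(\operatorname{Flog}y)$. Its integrality is part of the theorem.

**Theorem 1.**

(a) *Summing series $\sum c_k\gamma_k$ embeds $\widehat D$ in $K[[y-1]]$, and $\beta_n\mapsto b_n(\operatorname{Flog}y)$ defines an $A$-algebra map $\widehat B\to\widehat D$.*

(b) *The map $Y\mapsto y$ is an isomorphism $\widehat B[Y]/(Y^p-u)\cong\widehat D$.*

(c) *There is a unique group law on $\mathbf G_m^{\sharp,F}$ for which $\mathrm{can}$ is a homomorphism. With this law,*
$$\begin{array}{ccc}
\mathbf G_m^{\sharp,F}&\xrightarrow{\ \operatorname{Flog}\ }&\widehat{\mathbf G}_t^\vee\\[2pt]
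{\scriptstyle\mathrm{can}}\big\downarrow&&\big\downarrow{\scriptstyle\langle p\rangle^*}\\[2pt]
\mathbf G_m&\xrightarrow{\ y\mapsto y^p\ }&\mathbf G_m
\end{array}$$
*is a Cartesian square of commutative group schemes over $\operatorname{Spf}A$. In particular, there is an fppf exact sequence*
$$0\to\mu_p\to\mathbf G_m^{\sharp,F}\to\widehat{\mathbf G}_t^\vee\to0 .$$

### 1.2. Earlier proofs, and what is new

For additive $F$, the square is due to Bhatt and Lurie [BL, Lemma 3.5.18], whose proof uses Witt vectors. Drinfeld studies the Cartier dual of the classical $\mathbf G_m^\sharp$ in [Dr, Appendix B], and the extension for multiplicative $F$ in [Dr, §5]. The square for multiplicative $F$ is credited in [DM] to Devalapurkar and Kural.

For general $F$, the only proof I know is that of [DM]. It has five stages:

1. an expression for $\nabla$ as a differential operator of infinite order, and an $F$-Taylor theorem for power series;
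2. a computation of all iterated $F$-derivatives of $y^{\ell(tx)/\ell(t)}$, which generalizes an identity of Kural and gives the integrality of $\operatorname{Flog}$;
3. a verification that the group law is well defined;
4. a surjectivity argument using an $F$-exponential;
5. a computation of the kernel, which invokes the theorem of Bhatt and Lurie.

What is new here is the proof, which needs none of these stages. Its only calculation with $\nabla$ is the value of $\nabla^ny^m$ at $y=1$. Integrality, the group law, surjectivity and the kernel all follow from the single direct sum decomposition (4) below.

The tools are classical: Newton interpolation, and a formal version of the Amice transform from $p$-adic analysis. For additive $F$, the dual point of view appears in [Dr, Appendix B] and in the treatment of the Sen operator in [BL, §3.5]. For general $F$, [DM] obtains the Cartier dual of $\mathbf G_m^{\sharp,F}$ as a corollary of the square. We reverse that order.

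## 2. Proof of Theorem 1

The law $x\oplus x'$ lies in $R[x,x'][[t]]$ and is congruent to $x+x'$ modulo $t$. It can therefore be evaluated at *arbitrary* elements of a $t$-adically complete $A$-algebra. In particular, $1$ is a point of the group $(A,\oplus)$, and its $m$-th multiple is $\langle m\rangle$. We will regard $y$ as the Dirac measure at this point.

Put $E=R[x][[t]]$ and $E_K=R_{\mathbf Q}[x][[t]]$. Expanding one power of $t$ at a time gives the following fact.

> $(*)$ Suppose that, for each $n\ge0$, the element $g_n\in E$ is monic of degree $n$ modulo $t$. Then every element of $E$ is uniquely $\sum c_ng_n$ with $c_n\in A$ tending $t$-adically to $0$. The same holds for $E_K$ and $K$.

### Step 1. Power series are measures

Let $M_K=\operatorname{Hom}_K(E_K,K)$. Call its elements *measures*, and write $(\mu\mid g)$ for the value of $\mu$ on $g$. Measures are automatically $t$-adically continuous. So a measure is determined by its values on any sequence as in $(*)$, and these values can be prescribed freely.

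Convolution,
$$(\mu\nu\mid g)=\bigl(\mu\otimes\nu\mid g(x\oplus x')\bigr),$$
makes $M_K$ a commutative $K$-algebra. The Dirac measures $\delta_c:g\mapsto g(c)$, for $c\in A$, satisfy $\delta_c\delta_{c'}=\delta_{c\oplus c'}$. Since $\oplus$ has coefficients in $A$, the set
$$M=\{\mu\in M_K:(\mu\mid E)\subset A\}$$
is an $A$-subalgebra. It contains $B$ and all the $\delta_c$.

Let $a(x)=\ell(tx)/\ell(t)\in E_K$. Then
$$a(x)\equiv x\pmod t,\qquad a(x\oplus x')=a(x)+a(x'),\qquad a(\langle m\rangle)=m.$$
Consider the transform
$$M_K\to K[[y-1]],\qquad \mu\mapsto(\mu\mid y^{a(x)})=\sum_j\Bigl(\mu\Bigm|\binom{a(x)}{j}\Bigr)(y-1)^j .$$
It is bijective by $(*)$ applied to $j!\binom{a(x)}j$. It is multiplicative because $y^{a(x\oplus x')}=y^{a(x)}y^{a(x')}$. We use it to identify the two algebras.

Since $y^{a(x)}=\exp\bigl(\operatorname{Flog}y\cdot\ell(tx)/t\bigr)$, this identification gives
$$\delta_{\langle m\rangle}=y^m,\qquad \beta_n=b_n(\operatorname{Flog}y).\tag{1}$$

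### Step 2. Divided powers are dual to Newton polynomials

Put
$$x_i=x\oplus\langle-i\rangle,\qquad P_n=x_0x_1\cdots x_{n-1}\in E.$$
We have $x_i\equiv x-i\pmod t$, so $(*)$ applies to the $P_n$. By (1),
$$(y^m\mid P_n)=\langle m\rangle\langle m-1\rangle\cdots\langle m-n+1\rangle=(\nabla^ny^m)(1).$$
By linearity, $(f\mid P_n)=(\nabla^nf)(1)$ for all $f\in K[y]$. Hence
$$(\gamma_k\mid P_n)=\begin{cases}1&k=n,\\0&k\neq n.\end{cases}\tag{2}$$
Thus a polynomial $\sum c_k\gamma_k\in K[y]$ lies in $M$ exactly when all $c_k$ lie in $A$. In other words,
$$D^+:=\bigoplus_kA\gamma_k=K[y]\cap M .$$
So $D^+$ is a ring containing $y$, and $D=D^+[1/y]$.

### Step 3. The Chinese remainder theorem

Fix $N\geq1$ and let $S=A/(p,t)^N$, so that $E\otimes_AS=S[x]$. Reduction is a ring map from $M$ to the convolution algebra $M_S=\operatorname{Hom}_S(S[x],S)$.

The sequences $(x^n)$ and $(P_n)$ are bases of $S[x]$, with coordinate forms $\beta_n$ and $\gamma_n$. The $P_k$ with $k\ge n$ span the ideal $(P_n)$, by $(*)$ applied to $1,\ x_n,\ x_nx_{n+1},\dots$. Therefore $B\otimes_AS$ and $D^+\otimes_AS$ embed in $M_S$ as the subrings
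$$B_S=\{\mu:\mu\text{ kills some ideal }(x^n)\},\qquad D_S^+=\{\mu:\mu\text{ kills some ideal }(P_n)\}.$$

The ideal $J=(p,t)S[x]$ satisfies $J^N=0$. So if $f_1,\dots,f_N$ are all congruent to $g$ modulo $J$, then $g$ divides $f_1\cdots f_N$. Since $x_i\equiv x-i\pmod J$, any product of $pn$ consecutive $x_i$ is congruent to $P_p^{\,n}$ modulo $J$. Hence
$$P_p^{\,n}\ \text{ divides }\ P_{pnN},\qquad P_{pn}\ \text{ divides }\ P_p^{\,nN}.$$
It follows that
$$D^+_S=\{\mu:\mu\text{ kills some ideal }(x_0^n\,x_1^n\cdots x_{p-1}^n)\}.\tag{3}$$

For $0\le i<j<p$, the difference $x_i-x_j\equiv j-i\pmod J$ is a unit. The Chinese remainder theorem gives
$$S[x]/(x_0^n\cdots x_{p-1}^n)=\prod_{i=0}^{p-1}S[x]/(x_i^n).$$
Multiplication by $y^i=\delta_{\langle i\rangle}$ on $M_S$ is the transpose of the automorphism $g(x)\mapsto g(x\oplus\langle i\rangle)$ of $S[x]$. This automorphism sends $x_i$ to $x$. So the forms killing some ideal $(x_i^n)$ are exactly the elements of $y^iB_S$. Dualizing the product decomposition and using (3), we obtain
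$$\boxed{\,D_S^+=\bigoplus_{i=0}^{p-1}y^iB_S.\,}\tag{4}$$

As $y$ is invertible in $M_S$, this says that $1,y,\dots,y^{p-1}$ is a $B_S$-basis of $D_S^+$. The elements $\langle\pm p\rangle$ are nilpotent in $S$, so
$$y^p=\delta_{\langle p\rangle}=\sum_n\langle p\rangle^n\beta_n=u$$
is a unit of $B_S$, with inverse $\delta_{\langle-p\rangle}$. In particular, $y$ is already invertible in $D_S^+$. Therefore
$$D\otimes_AS=D_S^+\cong B_S[Y]/(Y^p-u).\tag{5}$$

### Step 4. Conclusion

Take the limit over $N$. We have $M=\varprojlim M_S$, since both sides are the sequences of values on $1,x,x^2,\dots$ in $A$. Thus
$$\widehat B\subset\widehat D=\widehat{D^+}\subset M\subset K[[y-1]].$$
By $(*)$ and (2), every measure satisfies
$$\mu=\sum_k(\mu\mid P_k)\,\gamma_k,\tag{6}$$
where each coefficient of $(y-1)^j$ converges $t$-adically. So the embedding of $\widehat D$ is the one given by summing series. By (1), the inclusion $\widehat B\subset\widehat D$ sends $\beta_n$ to $b_n(\operatorname{Flog}y)$. This proves (a), and the limit of (5) is (b).

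Part (b) says exactly that the square in (c) commutes and is Cartesian as a square of formal schemes. Its bottom and right arrows are homomorphisms of commutative groups. The fibre product is therefore a commutative group, and both projections are homomorphisms. The exact sequence is the pullback of the Kummer sequence. Explicitly, (b) shows that $\operatorname{Flog}$ is finite free of rank $p$.

For uniqueness, note that a comultiplication $\widehat D\to\widehat D\mathbin{\widehat\otimes}_A\widehat D$ is determined by the image of $y$. Indeed, a power of $n!_F$ multiplies $\gamma_n$ into $A[y]$. Moreover, $n!_F$ is a non-zero-divisor on the target, which is a completed free $A$-module and so embeds in a product of copies of $A$. This proves (c). ∎

**Remark 1.** Taking $\mu=\beta_n$ in (6) gives
$$\sum_nb_n(\operatorname{Flog}y)\,x^n=\sum_kP_k(x)\,\gamma_k(y).$$
This is the generalized Kural identity by which [DM, Corollary 4.5.7] constructs the top arrow of the square. So our map is the same as theirs.

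**Remark 2.** The surjectivity argument in [DM] treats the $F$-exponential $\sum_n\beta_n$ as a function on $\widehat{\mathbf G}_t^\vee$. This series does not converge in $\widehat B$. As a measure it is $\delta_1=y$, which by (4) exists only on a cover of degree $p$. Theorem 1(b) supplies that cover.

## 3. The other parts of Theorems A and B

This section is independent of §2 and is included for completeness. The statements are elementary, and I claim no new ideas for their proofs.

A *generalized $n$-series* over a ring $\Lambda$ is a map $s:\mathbf Z_{\ge0}\to\Lambda$ such that $s(0)=0$, each $s(n)$ with $n>0$ is a non-zero-divisor, and
$$c_s(n,k):=\frac{s(n)-s(k)}{s(n-k)}\in\Lambda\qquad(n>k\geq0).$$
Put $n!_s=s(1)\cdots s(n)$ and $\binom nk_s=n!_s/(k!_s\,(n-k)!_s)$. The latter is taken to be zero unless $0\le k\le n$.

By definition, $s(a+n)\equiv s(a)\pmod{s(n)}$. In particular, $s(n)$ divides $s(mn)$. If $s(1)=1$ and $p$ is prime, it follows that
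$$s(m)\bmod s(p)\ \text{ is zero if }p\mid m,\text{ and a unit otherwise.}\tag{7}$$
For the second case, choose $m'>0$ with $mm'\equiv1\pmod p$. Then $s(m)$ divides $s(mm')\equiv1\pmod{s(p)}$.

### 3.1. The combinatorial identities

Let $\nabla_sx^n=s(n)x^{n-1}$, acting linearly in $y$. Following [DM], the polynomials $(x+y)_s^n$ over $\Lambda[s(1)^{-1},s(2)^{-1},\dots]$ are specified by $(x+y)^0_s=1$ and, for $n>0$, by
$$\nabla_s(x+y)^n_s=s(n)(x+y)_s^{n-1},\qquad (x+y)^n_s\big|_{y=-x}=0.$$

**Theorem 2** ([DM, Theorem A]).

1. *All $\binom nk_s$ lie in $\Lambda$, and $\binom nk_s=\binom{n-1}{k-1}_s+c_s(n,k)\binom{n-1}k_s$ for $n>k\ge0$.*

2. *The polynomials $(x+y)^n_s$ exist, are unique, lie in $\Lambda[x,y]$, and satisfy*
$$(x+y)_s^n=\sum_k\binom nk_sx^{n-k}y^k(0+1)_s^k.$$

3. *Suppose $s(1)=1$ and $s(a+b)\equiv s(a)+s(b)\pmod{s(a)s(b)}$ for all $a,b>0$. Then for $p$ prime, $n_1,k_1\geq 0$ and $0\le n_0,k_0<p$,*
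$$\binom{n_1p+n_0}{k_1p+k_0}_s\equiv\binom{n_1}{k_1}\binom{n_0}{k_0}_s\pmod{s(p)}.$$

4. *For $0\le k\le m+n$, summing over $0\le j\le n$ with $0\le k-j\le m$,*
$$\binom{m+n}k_s=\sum_j\binom m{k-j}_s\ \sum_{m<i_1<\dots<i_j\le m+n}\ \prod_{l=1}^jc_s(i_l,\,i_l-k+j-l).$$

*Proof.* (1) Multiply $s(n)=s(k)+c_s(n,k)s(n-k)$ by $(n-1)!_s/(k!_s(n-k)!_s)$. Integrality follows by induction.

(2) Uniqueness follows by induction, since a polynomial killed by $\nabla_s$ is independent of $x$. For existence, use the generalized exponential $e(T)=\sum T^n/n!_s$, as in Ward [W]. Since $\nabla_se(xT)=Te(xT)$, the defining conditions are satisfied by
$$\sum_n(x+y)^n_s\,\frac{T^n}{n!_s}=\frac{e(xT)}{e(-yT)}.$$
Setting $(x,y)=(0,1)$ identifies the coefficients of $1/e(-T)$, and multiplying out gives the formula. Setting $(x,y)=(-1,1)$ in the formula shows inductively that $(0+1)^n_s\in\Lambda$.

(3) Write $n=n_1p+n_0$ and $k=k_1p+k_0$. Both sides vanish if $k>n$, so assume $k\le n$. The map $s'(i)=s(pi)$ is a generalized $n$-series, and $n!_s=v_n\cdot n_1!_{s'}$, where
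$$v_n=\prod_{1\le i\le n,\ p\nmid i}s(i)\equiv\bigl((p-1)!_s\bigr)^{n_1}\,n_0!_s\pmod{s(p)}.$$
By (7), $v_n$ is a unit modulo $s(p)$. Now
$$v_kv_{n-k}\binom nk_s=v_n\binom{n_1}{k_1}_{s'}\cdot\begin{cases}1&k_0\le n_0,\\ s'(n_1-k_1)&k_0>n_0.\end{cases}$$
In both cases $\binom nk_s\equiv\binom{n_1}{k_1}_{s'}\binom{n_0}{k_0}_s\pmod{s(p)}$. The hypothesis gives $c_{s'}\equiv1\pmod{s(p)}$. So, by (1), the $s'$-binomial coefficients obey the ordinary Pascal recursion modulo $s(p)$.

(4) By (1) and symmetry,
$$\binom ir_s=\binom{i-1}r_s+c_s(i,i-r)\binom{i-1}{r-1}_s,$$
with out-of-range terms omitted. Apply this for $i=m+n,\dots,m+1$, starting from $r=k$. If the second term is chosen exactly at $i_1<\dots<i_j$, then $r=k-j+l$ at step $i_l$, and the process ends at $\binom m{k-j}_s$. Summing over the choices gives the formula. ∎

### 3.2. The de Rham complex

Let $R$ now be any torsion-free ring. The map $n\mapsto\langle n\rangle$ is a generalized $n$-series over $A$, because $\langle n\rangle=\langle k\rangle\oplus\langle n-k\rangle$ and $x'$ divides $(x\oplus x')-x$.

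Put $\xi=\langle p\rangle$, and let $\varphi$ be the substitution $t\mapsto[p]_F(t)$. Since $[pn]_F=[n]_F\circ[p]_F$, we have
$$\langle pn\rangle=\xi\,\varphi(\langle n\rangle).\tag{8}$$
Let $\Omega=\bigl(A[y]\xrightarrow{\nabla}A[y]\,dy\bigr)$, and let $\Omega'$ be the same complex in a variable $w$, thought of as $y^p$. The décalage $\eta_\xi\Omega$ is the subcomplex $\nabla^{-1}(\xi\Omega^1)\to\xi\Omega^1$.

**Theorem 3** ([DM, Theorem B(1)–(3) and Theorem 4.3.20]).

1. *(Poincaré lemma.) On $A[y^n/n!_F:n\geq1]$, the operator $\nabla$ is surjective with kernel $A$.*

2. *(Cartier isomorphism.) The maps $w^n\mapsto y^{pn}$ and $w^{n-1}dw\mapsto y^{pn-1}dy$ give isomorphisms $(\Omega')^i/\xi\cong H^i(\Omega/\xi)$.*

3. *(Décalage.) Replace $A$ by its $\xi$-adic completion. Then $w^n\mapsto y^{pn}$ and $w^{n-1}dw\mapsto\xi y^{pn-1}dy$ give a quasi-isomorphism $\varphi^*\Omega'\to\eta_\xi\Omega$.*

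4. *(Divided powers.) Replace $A$ by its $(p,\xi)$-adic completion, and suppose every $\varphi(n!_F)$ is a non-zero-divisor modulo $\xi$. Let $C$ be a $\xi$-completely flat $A$-algebra with a multiplicative $\varphi$-semilinear endomorphism $\phi$. If $c\in C$ satisfies $\phi(c)=c^p\in\xi C$, then $n!_F$ divides $c^n$ for all $n$.*

*Proof.* (1) By Theorem 2(1), the $y^n/n!_F$ are an $A$-basis of this ring. The operator $\nabla$ kills $1$ and sends every other basis element to the preceding one.

(2) The complex $\Omega$ is the direct sum of $A$ in weight $0$ and the complexes $Ay^m\xrightarrow{\langle m\rangle}Ay^{m-1}dy$ in weights $m\geq1$. Apply (7).

(3) After completion, $\xi$ is still a non-zero-divisor, and $\langle m\rangle$ is a unit for $p\nmid m$ by (7). In these weights $\eta_\xi\Omega$ is the acyclic complex $\xi A\xrightarrow{\langle m\rangle}\xi A$. In weight $pn$, equation (8) shows that the stated map identifies $\eta_\xi\Omega$ with the weight $n$ part of $\varphi^*\Omega'$.

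(4) We follow the argument of Bhatt and Scholze used in [DM], by induction on $n$. For $n<p$, the element $n!_F$ is a unit. Otherwise let $k=\lfloor n/p\rfloor$. By (7) and (8), $n!_F$ is a unit times $\xi^k\varphi(k!_F)$.

By induction, $c^k=k!_F\,b$ for some $b\in C$. Hence $\varphi(k!_F)\phi(b)=c^{pk}\in\xi^kC$. The element $\varphi(k!_F)$ is a non-zero-divisor on $A/\xi^k$, and so also on the flat $A/\xi^k$-module $C/\xi^k$. Thus $\phi(b)\in\xi^kC$. Therefore $n!_F$ divides $c^{pk}$, and hence $c^n$. ∎

## References

[BL] B. Bhatt and J. Lurie, *Absolute prismatic cohomology*, arXiv:2201.06120.

[DM] S. K. Devalapurkar and M. L. Misterka, *Generalized $n$-series and de Rham complexes*, arXiv:2304.04739.

[Dr] V. Drinfeld, *A 1-dimensional formal group over the prismatization of $\operatorname{Spf}\mathbf Z_p$*, arXiv:2107.11466.

[W] M. Ward, *A calculus of sequences*, Amer. J. Math. **58** (1936), 255–266.
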